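\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\III}{\mathit{III}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On the Degenerate Weyl Problem for Hyperbolic 3-Manifolds and Its Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a smooth metric with Gauss curvature $K\geq -1$, $K\not\equiv -1$, on the boundary of a convex cocompact 3-manifold is induced by a hyperbolic structure whose boundary is convex and locally $C^{1,1}$ outside a geodesic lamination contained in $\{K=-1\}$. The lamination cannot be avoided in general. We also solve the degenerate dual problem, in which the third fundamental form is prescribed and $K\le 1$. There the dual surface in de Sitter space is $C^{1,1}$ everywhere.
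\end{abstract}

\section{Introduction}

Let $M$ be a compact connected oriented 3-manifold with nonempty boundary whose interior carries a convex cocompact hyperbolic metric. We allow the ball and exclude the solid torus. A metric on $\pl M$ is called \emph{large} if each of its closed geodesics that is contractible in $M$ is longer than $2\pi$. The Weyl problem for $M$ and its dual are solved by the following
\begin{thm*}
Let $\sigma$ be a smooth metric on $\pl M$ with Gauss curvature $K$.
\begin{itemize}
\item[(i)] If $K>-1$, then $M$ has a hyperbolic metric with smooth strictly convex boundary whose induced metric is $\sigma$.
\item[(ii)] If $K<1$ and $\sigma$ is large, then $M$ has a hyperbolic metric with smooth strictly convex boundary whose third fundamental form is $\sigma$.
\end{itemize}
\end{thm*}
Here a smooth surface is strictly convex if its second fundamental form is positive definite. For the ball, (i) is due to Pogorelov \cite{Pogorelov73} and (ii) to Schlenker \cite{Schlenker96}. For the other manifolds, (i) is due to Labourie \cite{Labourie92}, while (ii) and uniqueness in both parts are due to Schlenker \cite{Schlenker06}. Polyhedral versions are found in \cite{Hodgson-Rivin, Prosanov-dual, Prosanov-poly}.

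Both problems lose ellipticity where equality holds in the curvature condition. For spheres in $\R^3$, Guan--Li \cite{Guan-Li} and Hong--Zuily \cite{Hong-Zuily} showed that a $C^{1,1}$ solution persists, and there need not be a $C^2$ solution \cite{Sharp}. After a partial result of Chang--Xiao \cite{Chang-Xiao}, Lin--Wang \cite{Lin-Wang} and Guan--Lu \cite{Guan-Lu} obtained the degenerate form of (i) for the ball:
\begin{thm*}
A smooth metric on $S^2$ with $K\geq -1$ has a $C^{1,1}$ isometric embedding into $\HH$.
\end{thm*}

To our knowledge, the degenerate form of (i) has remained open for every other $M$, and that of (ii) for every $M$. Slutskiy \cite{Slutskiy} realizes Alexandrov metrics on convex surfaces in quasi-Fuchsian manifolds, but with no regularity beyond convexity. The statement for the ball cannot carry over unchanged, because the boundary of a convex core has a smooth intrinsic metric with $K\equiv-1$ and is bent along a geodesic lamination. (For that case see \cite{Epstein-Marden, Dular-Schlenker}.) We prove that the singularities are always confined to such a lamination, and that none occur in the dual problem.

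Put $G=\pi_1M$ and let $\Sigma$ be the boundary of the universal cover of $M$. Metrics and functions on $\pl M$ are identified with their lifts to $\Sigma$. A \emph{convex structure} on $M$ is a pair $(\rho,\cC)$, where $\rho:G\to \mathrm{Isom}^+(\HH)$ is discrete and faithful, $\cC\subset\HH$ is a closed $\rho$-invariant convex set with nonempty interior, and $\cC/\rho(G)$ is homeomorphic to $M$. Our first main result is

\begin{thmA}
Let $\sigma$ be a smooth metric on $\pl M$ with $K\geq-1$ and $K\not\equiv-1$. Then there exist a convex structure $(\rho,\cC)$, an equivariant length-preserving homeomorphism $X:(\Sigma,\sigma)\to\pl\cC$, and a possibly empty geodesic lamination $\cL\subset\{K=-1\}$ of $(\pl M,\sigma)$, such that $X$ is locally $C^{1,1}$ away from $\cL$ and smooth where $K>-1$.

In particular, $X$ is $C^{1,1}$ everywhere if $\{K=-1\}$ contains no complete simple geodesic, closed or not.
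\end{thmA}

The outward unit normals of the support planes of $\cC$ form a surface $\cC^*$ in the de Sitter space $dS^3$. When $\pl\cC$ is smooth and strictly convex, the metric of $\cC^*$ is the third fundamental form of $\pl\cC$. Our second main result is

\begin{thmB}
Let $\sigma$ be a smooth large metric on $\pl M$ with $K\leq1$. Then there exist a convex structure $(\rho,\cC)$ and an equivariant $C^{1,1}$ isometric embedding $N:(\Sigma,\sigma)\to dS^3$ with image $\cC^*$. The embedding is smooth where $K<1$.
\end{thmB}

For the ball, this says that a smooth metric on $S^2$ with $K\le1$ and no closed geodesic of length at most $2\pi$ has a convex $C^{1,1}$ isometric embedding into $dS^3$.

Let us describe the proofs. In both theorems we solve the nondegenerate problem for $(1+1/j)\sigma$ and let $j\to\infty$. The task is to bound the larger principal curvature $\lambda$. Lin and Wang \cite{Lin-Wang} do this on a closed surface in $\HH$ by weighting $\lambda$ with a convex function of the distance to a point. Such a weight does not descend to $\pl M$. We keep their computation of the second derivatives of $\lambda$ and rearrange it into an inequality that is linear in the weight. One affine function then supplies both the convexity and a cutoff of the kind used in Pogorelov's interior estimate \cite{Pogorelov78}. In the hyperboloid model with origin $o$, the result reads

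\begin{thmC}
Let $X:S\to\HH$ be a smooth strictly convex surface and let $v\in\R^{3,1}$. Suppose that $U=\{\la X,v\ra\geq1\}\subset S$ is compact and that $X(U)$ lies within distance $R$ of $o$. Then
\[
(\la X,v\ra-1)\,\lambda\leq c\quad\text{on }U,
\]
where $c$ depends only on $R$, $v$ and $\|K\|_{C^2(U)}$.
\end{thmC}

Theorem C applies at every point outside the convex core, and this leads to Theorem A. For Theorem B we must first show that the approximating convex sets neither collapse nor develop segments in their boundaries. Collapse onto a line is excluded by producing a closed geodesic of length $2\pi$, an idea that goes back to Hodgson--Rivin \cite{Hodgson-Rivin}. In the nondegenerate theory, the role of geodesics in the loss of compactness was found by Labourie \cite{Labourie89} and Schlenker \cite{Schlenker96}.

The same inequality applies in flat spacetime. Labourie and Schlenker \cite{Labourie-Schlenker} realized every smooth metric with $K<0$ on a closed surface as a smooth Fuchsian surface in $\R^{2,1}$. Fillastre and Slutskiy \cite{Fillastre-Slutskiy} obtained convex realizations of all Alexandrov metrics of nonpositive curvature. For smooth metrics we prove

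\begin{thmD}
Let $\sigma$ be a smooth metric with $K\leq0$ on a closed oriented surface $S$ of genus at least two. Then $(\tilde S,\sigma)$ has a $C^{1,1}$ isometric embedding onto a convex spacelike surface inside the future cone of the origin in $\R^{2,1}$, equivariant under a discrete faithful representation $\pi_1S\to SO_0(2,1)$. The embedding is smooth where $K<0$.
\end{thmD}

We do not address uniqueness, nor do we prove that $C^{1,1}$ is optimal in these settings.

Section 2 collects formulae and two facts about convex sets. Section 3 contains the inequality for $\lambda$ and the proof of Theorem C. Theorems A, B and D are proved in Sections 4, 5 and 6. The smoothness assertions, which are standard once $\lambda$ is bounded, are treated in the appendix.

\section{Convex sets in hyperbolic space}

In $\R^{3,1}$ let
\[
\HH=\{\la y,y\ra=-1,\ y^0>0\},\qquad dS^3=\{\la n,n\ra=1\},\qquad o=(1,0,0,0).
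\]
We write $y=(y^0,\vec y)$. The Klein model $y\mapsto\vec y/y^0$ identifies $\HH$ with the open unit ball of $\R^3$ and preserves convexity. For a closed convex set $\cC\subset\HH$, let $\bar\cC$ be its closure in the closed ball, let $\Lambda=\bar\cC\cap S^2$, and let $\cH\subset\cC$ be the convex hull of $\Lambda$ in $\HH$. Convergence of convex sets means Hausdorff convergence of these closures. The dual surface $\cC^*$ consists of the $n\in dS^3$ for which $\la n,\cdot\ra$ is nonpositive on $\cC$ and vanishes at some point of $\cC$.

Suppose that $\pl\cC$ is smooth and strictly convex, with position vector $X$ and outward unit normal $N$. Its fundamental forms are
\[
I=\la dX,dX\ra,\qquad h=\la dX,dN\ra,\qquad \III=\la dN,dN\ra .
\]
The tensor $h$ satisfies the Codazzi equation for both $I$ and $\III$. Let $\sigma$ be one of these two metrics, with connection $\na$ and Gauss curvature $K$. Let $\lambda\geq\mu>0$ be the eigenvalues of $h$ relative to $\sigma$, and put $k=\lambda\mu$. The Gauss formula and the Gauss equation are
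\begin{align}
\na^2X&=\sigma X-hN, & k&=1+K, && \text{if }\sigma=I,\label{primal}\\
\na^2N&=-\sigma N+hX, & k&=1-K, && \text{if }\sigma=\III.\label{dual}
\end{align}
In the second case $I\leq\lambda^2\sigma$ and $\det_Ih=1/k$.

If $\bar\cC_j\to\bar\cC$ and $\cC$ has nonempty interior, then near any point of $\pl\cC$ the surfaces $\pl\cC_j$ are graphs of uniformly convergent convex functions over a Euclidean disc in the Klein model. If $\bar\cC$ is two-dimensional, then near a point of its relative interior $\pl\cC_j$ consists of two such graphs, facing in opposite directions. Uniformly convergent convex functions are uniformly Lipschitz on smaller discs.

\begin{lem}\label{segment}
Let $u_j$ be smooth convex functions on a disc that converge uniformly to $u$. Suppose that their graphs lie in a fixed compact subset of the open Klein ball and satisfy $\det_Ih\geq\delta>0$. Then the graph of $u$ contains no segment.
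\end{lem}
\begin{proof}
On a compact subset of the open ball, the Euclidean and hyperbolic metrics are comparable. The two second fundamental forms of a surface are proportional, with a factor bounded above and below. Hence $\det D^2u_j\geq c>0$. Monge--Amp\`ere measures converge weakly under uniform convergence, so the Monge--Amp\`ere measure of $u$ is at least $c$ times Lebesgue measure. By a theorem of Alexandrov \cite{Alexandrov} (see also \cite[Chapter 2]{Figalli}), a convex function of two variables with this property is strictly convex.
\end{proof}

\begin{lem}\label{lamination}
Let $\cC$ have nonempty interior. Let $\cL_\cC$ be the set of points of $\pl\cC\cap\cH$ that have no neighborhood in $\pl\cC$ contained in a plane. Then $\cL_\cC$ is closed and is a disjoint union of complete geodesics of $\HH$.
\end{lem}
\begin{proof}
Closedness is clear. Let $y\in\cL_\cC$, let $P$ be a support plane at $y$, and put $F=\cC\cap P$. Since $F$ lies in the topological surface $\pl\cC$, the point $y$ is not interior to $F$ in $P$.

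In the Klein model, write $y$ as a convex combination, with positive weights, of affinely independent points of $\Lambda$. These points lie on $\bar P$. There cannot be three of them, as $y$ would then be interior to $F$. So $y$ lies on a complete geodesic $\ell\subset F\cap\cH$.

A point of $\ell$ with a planar neighborhood in $\pl\cC$ would be interior to $F$, and by convexity so would all of $\ell$. Thus $\ell\subset\cL_\cC$. Finally, any complete geodesic in $\cC$ through $y$ lies in $P$, so a second one would again make $y$ interior to $F$.
\end{proof}

\section{The curvature estimate}

Let $h$ be a positive definite Codazzi tensor on a Riemannian surface with Gauss curvature $K$. Let $e_1,e_2$ be orthonormal eigenvectors for its eigenvalues $\lambda\geq\mu$, and let $k=\lambda\mu$. Subscripts on functions denote covariant derivatives in this frame. Put
\[
L\psi=\mu\,\psi_{11}+\lambda\,\psi_{22}.
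\]
Thus $\na^2\psi=a\sigma+bh$ implies $L\psi=a(\lambda+\mu)+2bk$. The derivation of \eqref{Llambda} below follows \cite[proof of Theorem B]{Lin-Wang}.

\begin{lem}\label{key}
Let $\psi$ be smooth and positive near $x$, and suppose that $\psi\lambda$ has a local maximum at $x$. Then at $x$ either $\lambda^2=k$, or
\begin{equation}\label{keyineq}
\lambda\big(L\psi+K(\lambda-\mu)\psi\big)\leq\psi\,|\na^2k|+2\,|\na k|\,|\na\psi| .
\end{equation}
\end{lem}
\begin{proof}
Assume $\lambda>\mu$ at $x$, so that both eigenvalues are smooth nearby. Extend $e_1$ by parallel transport along the geodesics from $x$. The function $\lambda-h(e_1,e_1)$ is nonnegative and vanishes at $x$. Hence $\lambda_a=h_{11;a}$ and $\lambda_{aa}\geq h_{11;aa}$ there. Likewise $\mu_a=h_{22;a}$.

The Codazzi equation and the Ricci identity give
\[
h_{12;1}=\lambda_2,\qquad h_{11;22}=h_{22;11}+K(\lambda-\mu).
\]
Differentiating $k=\det h$ once and twice gives
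\[
k_1=\mu\lambda_1+\lambda\mu_1,\qquad k_{11}=\mu h_{11;11}+\lambda h_{22;11}+2\lambda_1\mu_1-2\lambda_2^2 .
\]
Therefore
\begin{align}
L\lambda&\geq k_{11}-2\lambda_1\mu_1+2\lambda_2^2+K\lambda(\lambda-\mu)\label{Llambda}\\
&=k_{11}-\frac{2k_1\lambda_1}{\lambda}+\frac2\lambda\big(\mu\lambda_1^2+\lambda\lambda_2^2\big)+K\lambda(\lambda-\mu).\notag
\end{align}
At $x$ we have $\psi\na\lambda=-\lambda\na\psi$, and so
\begin{align*}
0\geq L(\psi\lambda)&=\lambda L\psi+\psi\Big(L\lambda-\frac2\lambda\big(\mu\lambda_1^2+\lambda\lambda_2^2\big)\Big)\\
&\geq\lambda L\psi+K\lambda(\lambda-\mu)\psi+\psi k_{11}+2k_1\psi_1 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $\psi=\la X,v\ra-1$. We may assume that $\psi$ is positive somewhere. Then $\psi\lambda$ attains its maximum over $U$ at a point $x$ with $\psi(x)>0$. By \eqref{primal}, $\na^2\psi=(\psi+1)\sigma-\la N,v\ra h$. Since $K\geq-1$, at $x$ we have
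\begin{align*}
L\psi+K(\lambda-\mu)\psi&\geq(\lambda+\mu)(\psi+1)-2k\la N,v\ra-(\lambda-\mu)\psi\\
&\geq\lambda-2k\la N,v\ra .
\end{align*}
By Lemma \ref{key}, at $x$ either $\lambda^2=k$ or
\[
\lambda^2\leq2k\la N,v\ra\lambda+\psi|\na^2K|+2|\na K||\na\psi| .
\]
On $U$, the quantities $\psi$, $|\na\psi|$ and $|\la N,v\ra|$ are bounded in terms of $R$ and $v$. This bounds $\lambda(x)$, and hence the maximum of $\psi\lambda$.
\end{proof}

\section{Prescribing the induced metric}

We prove Theorem A in three steps:
\begin{itemize}
\item[(1)] Compactness: the approximating hyperbolic structures subconverge.
\item[(2)] The limit surface: the limit has nonempty interior and boundary metric $\sigma$.
\item[(3)] Regularity: the curvature is locally bounded away from a lamination.
\end{itemize}
The section ends with two examples.

\subsection{Compactness}

Consider a sequence of hyperbolic metrics on $M$ with smooth strictly convex boundary. Their orientation-preserving developing maps give convex structures $(\rho_j,\cC_j)$ and equivariant diffeomorphisms $X_j:\Sigma\to\pl\cC_j$ with normals $N_j$. Each $\rho_j(G)$ is convex cocompact with limit set $\Lambda_j$. Write
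\[
X_j+N_j=\xi_j\,(1,g_j).
\]
The hyperbolic Gauss map $g_j$ is an equivariant diffeomorphism of $\Sigma$ onto the domain of discontinuity $\Omega_j=S^2\setminus\Lambda_j$. The metric
\[
\sigma_j^*=I_j+2h_j+\III_j=\xi_j^2\,|dg_j|^2
\]
represents the conformal structure at infinity. The next proposition will serve for both Theorem A and Theorem B.

\begin{prop}\label{compact}
Suppose that $I_j\leq c\,\sigma$ and $\sigma\leq c\,\sigma_j^*$ for a fixed metric $\sigma$ on $\pl M$ and a constant $c$. After applying isometries of $\HH$ and passing to a subsequence, the following hold.
\begin{itemize}
\item[(a)] $\rho_j\to\rho$ and $\bar\cC_j\to\bar\cC$. If $\cC=\bar\cC\cap\HH$ has nonempty interior, then $(\rho,\cC)$ is a convex structure on $M$.
\item[(b)] If $X_j(x_j)$ is bounded in $\HH$, then the points $x_j$ stay in a compact subset of $\Sigma$.
\item[(c)] $X_j$ converges locally uniformly to a proper equivariant map $X$ of $\Sigma$ onto $\pl\cC$.
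\end{itemize}
\end{prop}
\begin{proof}
For the ball this follows from the theorems of Arzel\`a--Ascoli and Blaschke. Otherwise $\rho_j(G)$ is nonelementary and all components of $\pl M$ have genus at least two.

We first bound the area of $\sigma_j^*$. We have $\xi_j\leq e^{d(o,X_j)}$, and $g_j$ is injective. So the preimage under $X_j$ of the unit ball about $o$ has $\sigma_j^*$-area at most $4\pi e^2$, and by invariance the same holds for every unit ball. Since $I_j\leq c\sigma$, the area of $(\pl M,\sigma_j^*)$ is bounded.

Since $\sigma\leq c\sigma_j^*$, the identity map from $(\pl M,\sigma_j^*)$ to a fixed hyperbolic metric on $\pl M$ then has bounded Dirichlet energy. The least energy in this homotopy class is a proper function on the Teichm\"uller space of the domain \cite[Section 3.2]{Tromba}. Hence the classes $[\sigma_j^*]$ stay in a compact subset of Teichm\"uller space. Thus there are uniformly quasiconformal maps $(\pl M,[\sigma_1^*])\to(\pl M,[\sigma_j^*])$ isotopic to the identity. They lift to maps $\Omega_1\to\Omega_j$ that conjugate $\rho_1$ to $\rho_j$.

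By Marden's isomorphism theorem \cite{Marden}, a quasiconformal conjugacy between the domains of discontinuity of convex cocompact groups extends to $S^2$ with the same dilatation. Normalize the extensions to fix three points, and pass to a uniformly convergent subsequence. Its limit conjugates $\rho_1$ to a discrete faithful representation $\rho$. Being a quasiconformal deformation of $\rho_1$, it is convex cocompact and its Kleinian manifold is homeomorphic to $M$. Moreover,
\begin{equation}\label{conj}
\rho_j=f_j\,\rho\,f_j^{-1}\quad\text{for homeomorphisms $f_j$ of $S^2$ with $f_j\to\mathrm{id}$ uniformly.}
\end{equation}
In particular, $\Lambda_j$ converges to the limit set of $\rho(G)$.

Let $x\in\Sigma$. Its component corresponds to a component of $\Omega_1$, whose stabilizer is nonelementary. Choose $\gamma_1,\gamma_2$ in this stabilizer so that the axes of $\rho(\gamma_1)$ and $\rho(\gamma_2)$ have no common endpoint. Each $\rho_j(\gamma_i)$ moves $X_j(x)$ a bounded distance, and its translation length is bounded below. So $X_j(x)$ stays within bounded distance of both axes, and is therefore bounded. By Arzel\`a--Ascoli, a subsequence of $X_j$ converges locally uniformly to a $\rho$-equivariant map $X$. This map is proper because $\Sigma/G$ is compact and $\rho$ is discrete and faithful. We may also assume $\bar\cC_j\to\bar\cC$.

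Let $D\subset\Sigma$ be compact with $GD=\Sigma$. The sets $X_j(D)$ are uniformly bounded, so $\pl\cC_j$ lies within a fixed distance of $\cH_j$. So does $\cC_j$, since a ray leaving $\cH_j$ orthogonally must exit $\cC_j$. Hence $\cC$ lies within bounded distance of the convex hull of the limit set of $\rho(G)$, and $\cC/\rho(G)$ is compact. A compact convex quotient with nonempty interior is homeomorphic to the Kleinian manifold. This proves (a).

For (b), write $x_j\in\gamma_jD$. Then $\rho_j(\gamma_j)$ is bounded. By \eqref{conj}, every subsequence of $\rho(\gamma_j)$ has a further subsequence converging to a M\"obius map. By discreteness, $\gamma_j$ takes only finitely many values.

Finally, $\pl\cC$ is the set of limits in $\HH$ of points of $\pl\cC_j$. By (b) it equals $X(\Sigma)$, which completes (c).
\end{proof}

\subsection{The limit surface}

Let $\sigma$ be as in Theorem A. The metrics $\sigma_j=(1+1/j)\sigma$ have curvature greater than $-1$. By part (i) of the first theorem in the introduction, there are smooth strictly convex structures with $I_j=\sigma_j$. Proposition \ref{compact} applies and gives $\rho$, $\cC$ and $X$.

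We shall use the following observation twice.
\begin{itemize}
\item[($*$)] Let $K(x)>-1$. Suppose that $X_j(x)$ lies on the graph of a convex function $u_j$ contained in $\pl\cC_j$, where $u_j\to u$ uniformly on a disc and $X(x)$ lies over its center. Then the graph of $u$ contains no segment through $X(x)$.
\end{itemize}
Indeed, the $u_j$ are uniformly Lipschitz near the center. Their graphs over a small fixed disc are therefore within a small intrinsic distance of $X_j(x)$. On these graphs $\det_Ih=1+K_j\geq\delta>0$, and Lemma \ref{segment} applies.

\begin{lem}
The set $\cC$ has nonempty interior.
\end{lem}
\begin{proof}
Suppose that $\cC$ lies in a plane $P$, and let $E$ be its boundary in $P$. Choose a closed disc $D_0\subset\Sigma$ on which $K>-1$.

A bounded part of $E$ is covered by $O(1/\epsilon)$ open balls of radius $\epsilon$. By convexity, $\pl\cC_j$ has area $O(\epsilon^2)$ in each of them. The area of $X_j(D_0)$ is bounded below, so $X(D_0)$ is not contained in $E$.

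Thus $X(x)$ is interior to $\cC$ in $P$ for some $x\in D_0$. Near $X(x)$, the surface $\pl\cC_j$ consists of two graphs converging to a flat disc. Along a subsequence, $X_j(x)$ lies on the same one of the two. This contradicts ($*$).
\end{proof}

\begin{lem}
The map $X:(\Sigma,\sigma)\to\pl\cC$ is a length-preserving homeomorphism.
\end{lem}
\begin{proof}
If $X(x)=X(x')$, then $X_j(x)$ and $X_j(x')$ approach each other on uniformly Lipschitz graphs. Hence $d_{\sigma_j}(x,x')\to0$ and $x=x'$. Being a proper continuous bijection, $X$ is a homeomorphism. It does not increase lengths, since $X_j$ is isometric for $\sigma_j$.

Conversely, let $\alpha$ be a compact rectifiable curve in $\pl\cC$. Dilate it in the Klein model by the factor $1+\epsilon$ about an interior point of $\cC$. The new curve is disjoint from $\cC_j$ for large $j$. Nearest point projection onto $\cC_j$ is 1-Lipschitz, so it sends the new curve to a curve in $\pl\cC_j$ of length at most $(1+O(\epsilon))\,\mathrm{length}(\alpha)$. Let $\epsilon\to0$ slowly as $j\to\infty$. By Proposition \ref{compact}(b) and the injectivity of $X$, the preimages of these curves under $X_j$ converge to $X^{-1}\circ\alpha$. Lower semicontinuity of length gives $\mathrm{length}_\sigma(X^{-1}\circ\alpha)\leq\mathrm{length}(\alpha)$.
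\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lamination}, $X^{-1}(\cL_\cC)$ is a closed $G$-invariant disjoint union of complete $\sigma$-geodesics. It projects to a geodesic lamination $\cL$ of $\pl M$. By ($*$), $K=-1$ on $\cL$.

Let $x\in\Sigma$ with $X(x)\notin\cL_\cC$. If $X(x)\in\cH$, then near $x$ the map $X$ is a local isometry onto an open subset of a totally geodesic plane. In this case $K(x)=-1$, and $X$ is smooth near $x$ by the Myers--Steenrod theorem.

If $X(x)\notin\cH$, choose an affine function $a$ on $\R^3$ that is positive at $X(x)$ in the Klein model and negative on $\Lambda$. Define $v\in\R^{3,1}$ by $\la y,v\ra=y^0a(\vec y/y^0)$, and scale $a$ so that $\la X(x),v\ra=3$. The compact set $\bar\cC\cap\{a\geq0\}$ lies in the open ball. So for large $j$ the sets $\bar\cC_j\cap\{a\geq0\}$ lie in a fixed compact subset of $\HH$. Theorem C gives
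\[
(\la X_j,v\ra-1)\lambda_j\leq c\quad\text{on }\{\la X_j,v\ra\geq1\},
\]
with $c$ independent of $j$. Hence $\lambda_j\leq c$ on a fixed neighborhood of $x$ for large $j$. By \eqref{primal}, the $X_j$ are bounded in $C^2$ there, and $X$ is $C^{1,1}$ near $x$. If $K(x)>-1$, then $X$ is smooth near $x$ by Lemma \ref{smooth}.
\end{proof}

\subsection{Two examples}

The first example shows that a single geodesic in $\{K=-1\}$ can carry an edge, at least locally. The second shows that $\cL$ cannot always be taken empty.

\begin{exa}
Take a circle through $o$ in a totally geodesic plane, with position vector $y$ and outward normal $n$. Translate it along the geodesic $\ell$ through $o$ perpendicular to the plane. The principal curvatures of the resulting surface are the curvature of the circle and $n^0/y^0$. So the surface is smooth and convex, contains $\ell$, and has $K>-1$ off $\ell$. In a thin strip about $\ell$, rotate one side slightly about $\ell$ toward the convex side. The strip remains convex and keeps its smooth metric, but now has an edge along $\ell$.
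\end{exa}

\begin{exa}
Let $M$ be obtained from $S\times[0,1]$, with $S$ closed of genus at least two, by attaching a 1-handle to $S\times\{1\}$. Let $K\equiv-1$ on the compressible component of $\pl M$ and $K>-1$ on the other. Let $\Sigma_0$ be a component of $\Sigma$ over the compressible one. Then no realization $X$ of $\sigma$ by a convex structure is locally $C^{1,1}$ on $\Sigma_0$.

Suppose that one is. The Gauss equation gives $\det h=0$ almost everywhere on $\Sigma_0$. If a point of $X(\Sigma_0)$ lay outside $\cH$, a plane would cut a compact cap from $X(\Sigma_0)$. The Euclidean Gauss image of this cap in the Klein model would have positive area, contrary to the area formula. So $X(\Sigma_0)\subset\cH$. By Lemma \ref{lamination}, $h=0$ off a geodesic lamination. On a closed hyperbolic surface such a lamination has measure zero. Hence $N$ is constant on $\Sigma_0$, and $X(\Sigma_0)$ is a plane. This is impossible, since $\Sigma_0$ is not simply connected.
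\end{exa}

\section{Prescribing the third fundamental form}

Let $\sigma$ be as in Theorem B. The metrics $\sigma_j=(1+1/j)\sigma$ are large and have curvature less than $1$. By part (ii) of the first theorem in the introduction, there are smooth strictly convex structures with $\III_j=\sigma_j$. In this section $\na$, $\lambda$ and $k$ refer to $\sigma_j$. Since $k=1-K_j$ is bounded above,
\begin{equation}\label{lower}
\textstyle\det_Ih\geq\delta>0\quad\text{on }\pl\cC_j,\text{ for all }j.
\end{equation}

For $p\in\cC_j$ put
\[
\phi=-\la N_j,p\ra\geq0,\qquad \nu=-\la X_j,p\ra=\cosh d(p,X_j).
\]
The function $\phi$ is the hyperbolic sine of the distance from $p$ to the tangent plane. By \eqref{dual} and $\la p,p\ra=-1$,
\begin{equation}\label{phi}
\na^2\phi=-\phi\,\sigma_j+\nu h,\qquad \nu^2=1+\phi^2+|\na\phi|^2 .
\end{equation}

\begin{lem}\label{limits}
Move each $\cC_j$ by any isometry such that $o\in\pl\cC_j$, and let $\bar\cC$ be the limit of a subsequence of $\bar\cC_j$. Then $\cC=\bar\cC\cap\HH$ has nonempty interior, and $\pl\cC$ contains no segment.
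\end{lem}
\begin{proof}
By \eqref{lower} and Lemma \ref{segment}, $\bar\cC$ is not two-dimensional, and if it is three-dimensional then $\pl\cC$ contains no segment. It remains to exclude that $\bar\cC$ lies in a line. We may take this line to be the third coordinate axis.

Let $w_j=\vec N_j/|\vec N_j|:\Sigma\to S^2$. This is the Euclidean outward normal in the Klein model, so it is injective. Take $p=o$. Then $N_j=(\phi,\sqrt{1+\phi^2}\,w_j)$, and
\begin{equation}\label{graph}
\sigma_j=(1+\phi^2)\,|dw_j|^2-\frac{d\phi^2}{1+\phi^2}.
\end{equation}
In particular, $w_j$ is a diffeomorphism onto an open set.

Let $u_\theta=(\cos\theta,\sin\theta,0)$. The Euclidean support plane of $\bar\cC_j$ with outward normal $u_\theta$ is at distance $o(1)$ from the origin, uniformly in $\theta$. It contains no point of $\Lambda_j$. Otherwise a ray in $\cH_j$ would be asymptotic to it, whereas $\cC_j$ contains a uniform neighborhood of $\cH_j$ by strict convexity and cocompactness. So this plane is tangent to $\pl\cC_j$, and $\alpha_j(\theta)=w_j^{-1}(u_\theta)$ defines a smooth closed curve in $\Sigma$. On it $\phi\leq\epsilon_j$, where $\epsilon_j\to0$. By \eqref{graph}, its speed is at most $\sqrt{1+\epsilon_j^2}$.

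Let $|\theta-\theta'|\leq1$. Join $\alpha_j(\theta)$ to $\alpha_j(\theta')$ by a minimizing $\sigma_j$-geodesic with arclength $s\in[0,l]$. For large $j$ we have $l\leq2$. Along this geodesic $\phi''+\phi\geq0$ by \eqref{phi}. Sturm comparison with $\cos(s-l/2)$ gives
\[
0\leq\phi\leq\epsilon_j/\cos1\leq2\epsilon_j .
\]
So $\phi+\epsilon_js^2$ is convex with values in $[0,6\epsilon_j]$, and therefore $\int|\phi'|\,ds\leq16\epsilon_j$. By \eqref{graph}, $|w_j'|\leq1+|\phi'|$. Hence
\[
|\theta-\theta'|-16\epsilon_j\leq d_{\sigma_j}\big(\alpha_j(\theta),\alpha_j(\theta')\big)\leq\sqrt{1+\epsilon_j^2}\;|\theta-\theta'| .
\]

After applying elements of $G$, a subsequence of $\alpha_j$ converges to a closed curve in $\Sigma$. By the last inequality, the limit is a closed $\sigma$-geodesic of length $2\pi$. Its projection to $\pl M$ is contractible in $M$, which contradicts the largeness of $\sigma$.
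\end{proof}

\begin{lem}\label{tilt}
There are constants $r_0,Q>0$ with the following property. For all large $j$ and every $x\in\Sigma$, there is a point $p\in\cC_j$ with $d(p,X_j(x))\leq1$ such that
\[
\phi\geq\sinh r_0\quad\text{and}\quad\nu\leq Q\phi\qquad\text{on all of }\Sigma .
\]
\end{lem}
\begin{proof}
There are $r_0,\omega>0$ such that, for all large $j$ and all $x\in\Sigma$,
\begin{itemize}
\item[(a)] $\cC_j$ contains a ball of radius $r_0$ whose center is within distance $1$ of $X_j(x)$;
\item[(b)] $-\la N_j(x),z\ra\geq\omega$ for every $z\in\cC_j$ at distance $1$ from $X_j(x)$.
\end{itemize}
To see this, take a sequence of counterexamples with constants tending to zero, and move the points $X_j(x)$ to $o$. Failure of (a) gives a limit with empty interior. Failure of (b) gives a limit that contains a unit segment in a support plane. Both contradict Lemma \ref{limits}.

Let $p$ be the center in (a). Then $\phi\geq\sinh r_0$ on $\Sigma$. Let $x'\in\Sigma$ and $d=d(p,X_j(x'))$. If $d\leq1$, then $\nu/\phi\leq\cosh1/\sinh r_0$ at $x'$. If $d>1$, write $p=\cosh d\,X_j(x')+\sinh d\,T$ with $T$ a unit vector at $X_j(x')$. Apply (b) at $x'$ to $z=\cosh1\,X_j(x')+\sinh1\,T$. This gives $\phi(x')\geq\omega\sinh d/\sinh1$, and hence $\nu/\phi\leq\cosh1/\omega$ at $x'$.
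\end{proof}

\begin{prop}\label{dualbound}
There is a constant $c$ such that $\lambda_j\leq c$ on $\Sigma$ for all large $j$.
\end{prop}
\begin{proof}
Choose $m\geq1$ with $K_j\geq1-m$ for all $j$. Fix $j$ and $x$, take $p$ from Lemma \ref{tilt}, and put $\psi=\phi^{-m}$. The function $\lambda$ is $G$-invariant and hence bounded, while $\phi\geq\nu/Q$ is proper on $\Sigma$. So $\psi\lambda$ attains its maximum at some point $x^*$.

By \eqref{phi}, $|\na\psi|\leq mQ\psi$ and
\[
L\psi\geq-m\phi^{-m-1}L\phi=m\psi\Big(\lambda+\mu-\frac{2k\nu}{\phi}\Big).
\]
Therefore $L\psi+K_j(\lambda-\mu)\psi\geq\psi(\lambda-2mQk)$. By Lemma \ref{key}, at $x^*$ either $\lambda^2=k$ or
\[
\lambda^2\leq2mQk\lambda+|\na^2K_j|+2mQ|\na K_j| .
\]
Thus $\lambda(x^*)\leq c_0$, with $c_0$ independent of $j$ and $x$. Since $\phi(x)\leq\sinh1$,
\[
\lambda(x)\leq\Big(\frac{\phi(x)}{\phi(x^*)}\Big)^m\lambda(x^*)\leq\Big(\frac{\sinh1}{\sinh r_0}\Big)^mc_0 .\qedhere
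\]
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{dualbound}, $I_j\leq2c^2\sigma$. Also $\sigma_j^*\geq\III_j\geq\sigma$. So Proposition \ref{compact} gives $\rho$, $\cC$ and $X$. By (a) in the proof of Lemma \ref{tilt}, $\cC$ has nonempty interior. Thus $(\rho,\cC)$ is a convex structure.

The $X_j$ are locally bounded. The vectors $N_j$ and $dN_j(e)$, for $\sigma_j$-unit $e$, are unit tangent vectors of $\HH$ at $X_j$, so they are locally bounded too. By \eqref{dual}, the $N_j$ are locally bounded in $C^2$. A subsequence converges locally in $C^1$ to an equivariant $C^{1,1}$ isometric immersion $N:(\Sigma,\sigma)\to dS^3$.

By \eqref{graph}, $w=\vec N/|\vec N|$ is a local diffeomorphism into $S^2$. It is a locally uniform limit of the injective maps $w_j$, so it is injective by a local degree argument. Hence $N$ is an embedding.

In the limit, $\la N,X\ra=0$ and $\la N,y\ra\leq0$ for $y\in\cC$. So $N(\Sigma)\subset\cC^*$. Conversely, let $n\in\cC^*$ support $\cC$ at $y$. Let $X_j(x_j)$ be the point of $\cC_j$ nearest to $\cosh1\,y+\sinh1\,n$. Then $X_j(x_j)\to y$ and $N_j(x_j)\to n$. By Proposition \ref{compact}(b), the $x_j$ have a limit point $x$, and $N(x)=n$. Smoothness where $K<1$ follows from Lemma \ref{smooth}.
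\end{proof}

\section{Isometric embeddings into Minkowski space}

\begin{proof}[Proof of Theorem D]
Let $e^{2f}\sigma$ be the hyperbolic metric conformal to $\sigma$, and put $\sigma_j=e^{2f/j}\sigma$. Then
\[
e^{2f/j}K_j=(1-1/j)K-e^{2f}/j<0 .
\]
By \cite{Labourie-Schlenker}, $(\tilde S,\sigma_j)$ has a smooth isometric embedding $X_j$ onto the boundary of a future convex set inside the future cone of the origin. It is equivariant under a discrete faithful representation $\rho_j$ into $SO_0(2,1)$.

Drop the index $j$ for the moment. Let $N$ be the future unit normal and $h=\la dX,dN\ra$. Then $\na^2X=hN$ and $k=-K$. The positive functions $q=-\frac12\la X,X\ra$ and $\nu=-\la X,N\ra$ descend to $S$ and satisfy
\[
X=\nu N-dX(\na q),\qquad \nu^2=2q+|\na q|^2,\qquad \na^2q=-\sigma+\nu h .
\]

Let $d$ be the diameter of $S$. Along unit speed geodesics $q''\geq-1$. Starting from a maximum point of $q$, this gives $\operatorname{osc}q\leq d^2/2$. Starting from any point in the direction of $\na q$, it then gives $|\na q|\leq d$. Integrating $\Delta q$ and using $\lambda+\mu\geq2\sqrt k$, we find
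\[
\min\nu\leq\mathrm{Area}(S)\Big/\int_S\sqrt k,\qquad \max\nu^2\leq(\min\nu)^2+2d^2 .
\]
The limit metric is not flat, so these bounds are uniform in $j$.

Choose $m\geq1$ with $K_j\geq1-m$ for all $j$, and put $\psi=e^{-mq}$. Then $|\na\psi|\leq md\psi$ and
\[
L\psi+K(\lambda-\mu)\psi\geq\psi(\lambda-2mk\nu).
\]
Lemma \ref{key} bounds $\lambda$ at a maximum point of $\psi\lambda$ on $S$. As $\operatorname{osc}q$ is bounded, $\lambda_j\leq c$ on $S$ for all $j$.

Use $SO_0(2,1)$ to arrange $N_j(x_0)=(1,0,0)$ at a base point. Then $X_j(x_0)$ is bounded. Along geodesics, the frames $(dX_j,N_j)$ solve linear equations with bounded coefficients, so the $X_j$ are locally bounded in $C^2$. A subsequence converges locally in $C^1$ to a $C^{1,1}$ isometric immersion $X$. The $\rho_j$ carry frames to frames, so they converge as well. Their limit $\rho$ is discrete and faithful, because for nonelementary groups this property is closed under algebraic limits \cite{Jorgensen}.

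The horizontal projection of $X$ does not decrease lengths, and $\tilde S$ is complete. So this projection is a diffeomorphism onto $\R^2$, and $X$ is an embedding onto an entire graph. The graph is convex as a limit of convex graphs, and it lies in the closed future cone.

If $q(x)=0$ at some point, then $q$ is minimal there. Hence $\na q(x)=0$, $\nu(x)=0$ and $X(x)=0$. By equivariance $X$ would vanish on the whole orbit of $x$, contradicting injectivity. So the image lies in the open cone. Smoothness where $K<0$ follows from Lemma \ref{smooth}.
\end{proof}

\appendix
\section{Higher regularity}

\begin{lem}\label{smooth}
In the proof of Theorem A, B or D, suppose that the $\lambda_j$ are uniformly bounded near $x$ and that $\lim k_j(x)>0$. Then the limit embedding is smooth near $x$.
\end{lem}
\begin{proof}
Let $p$ be a future unit timelike vector. Put $z=-\la X_j,p\ra$ in Theorems A and D, and $z=-\la N_j,p\ra$ in Theorem B. In Theorem A, require in addition that $\la N(x),p\ra>0$, where $N$ is the normal of the $C^{1,1}$ limit. The Gauss formulae give the Darboux equations
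\begin{align*}
\det(\na^2z-z\sigma_j)&=k_j\,(z^2-1-|\na z|^2)&&\text{in Theorem A},\\
\det(\na^2z+z\sigma_j)&=k_j\,(1+z^2+|\na z|^2)&&\text{in Theorem B},\\
\det(\na^2z)&=k_j\,(1+|\na z|^2)&&\text{in Theorem D},
\end{align*}
with determinants taken relative to $\sigma_j$.

In each case the tensor on the left is $h_j$ times a function that lies between two positive constants near $x$. Since $\mu_j=k_j/\lambda_j$ is bounded below, the equations are uniformly elliptic there, and $z$ is bounded in $C^2$. For uniformly elliptic equations in two variables, a $C^2$ bound implies an interior $C^{2,\alpha}$ bound \cite{Nirenberg}. The Schauder estimates then bound all derivatives of $z$ near $x$, uniformly in $j$. The admissible vectors $p$ span the ambient vector space, so the limit is smooth near $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexandrov} A. D. Alexandrov, \emph{Smoothness of the convex surface of bounded Gaussian curvature}, Dokl. Akad. Nauk SSSR 36 (1942), 195--199.

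\bibitem{Chang-Xiao} J.-E. Chang and L. Xiao, \emph{The Weyl problem with nonnegative Gauss curvature in hyperbolic space}, Canad. J. Math. 67 (2015), 107--131.

\bibitem{Dular-Schlenker} B. Dular and J.-M. Schlenker, \emph{Convex co-compact hyperbolic manifolds are determined by the induced metric on the boundary of their convex core}, arXiv:2612.00396.

\bibitem{Epstein-Marden} D. B. A. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. 111 (1987), 113--253.

\bibitem{Figalli} A. Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.

\bibitem{Fillastre-Slutskiy} F. Fillastre and D. Slutskiy, \emph{Embeddings of non-positively curved compact surfaces in flat Lorentzian manifolds}, Math. Z. 291 (2019), 149--178.

\bibitem{Guan-Li} P. Guan and Y. Y. Li, \emph{The Weyl problem with nonnegative Gauss curvature}, J. Differential Geom. 39 (1994), 331--342.

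\bibitem{Guan-Lu} P. Guan and S. Lu, \emph{Curvature estimates for immersed hypersurfaces in Riemannian manifolds}, Invent. Math. 208 (2017), 191--215.

\bibitem{Hodgson-Rivin} C. D. Hodgson and I. Rivin, \emph{A characterization of compact convex polyhedra in hyperbolic 3-space}, Invent. Math. 111 (1993), 77--111.

\bibitem{Hong-Zuily} J. Hong and C. Zuily, \emph{Isometric embedding of the 2-sphere with nonnegative curvature in $\R^3$}, Math. Z. 219 (1995), 323--334.

\bibitem{Jorgensen} T. J{\o}rgensen, \emph{On discrete groups of M\"obius transformations}, Amer. J. Math. 98 (1976), 739--749.

\bibitem{Labourie89} F. Labourie, \emph{Immersions isom\'etriques elliptiques et courbes pseudo-holomorphes}, J. Differential Geom. 30 (1989), 395--424.

\bibitem{Labourie92} F. Labourie, \emph{M\'etriques prescrites sur le bord des vari\'et\'es hyperboliques de dimension 3}, J. Differential Geom. 35 (1992), 609--626.

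\bibitem{Labourie-Schlenker} F. Labourie and J.-M. Schlenker, \emph{Surfaces convexes fuchsiennes dans les espaces lorentziens \`a courbure constante}, Math. Ann. 316 (2000), 465--483.

\bibitem{Lin-Wang} C.-Y. Lin and Y.-K. Wang, \emph{On isometric embeddings into anti-de Sitter spacetimes}, Int. Math. Res. Not. (2015); arXiv:1401.6026.

\bibitem{Marden} A. Marden, \emph{The geometry of finitely generated Kleinian groups}, Ann. of Math. 99 (1974), 383--462.

\bibitem{Nirenberg} L. Nirenberg, \emph{On nonlinear elliptic partial differential equations and H\"older continuity}, Comm. Pure Appl. Math. 6 (1953), 103--156.

\bibitem{Pogorelov73} A. V. Pogorelov, \emph{Extrinsic Geometry of Convex Surfaces}, American Mathematical Society, 1973.

\bibitem{Pogorelov78} A. V. Pogorelov, \emph{The Minkowski Multidimensional Problem}, Winston, 1978.

\bibitem{Prosanov-dual} R. Prosanov, \emph{Dual metrics on the boundary of strictly polyhedral hyperbolic 3-manifolds}, arXiv:2203.16971.

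\bibitem{Prosanov-poly} R. Prosanov, \emph{Hyperbolic 3-manifolds with boundary of polyhedral type}, arXiv:2210.17271.

\bibitem{Schlenker96} J.-M. Schlenker, \emph{Surfaces convexes dans des espaces lorentziens \`a courbure constante}, Comm. Anal. Geom. 4 (1996), 285--331.

\bibitem{Schlenker06} J.-M. Schlenker, \emph{Hyperbolic manifolds with convex boundary}, Invent. Math. 163 (2006), 109--169.

\bibitem{Slutskiy} D. Slutskiy, \emph{Compact domains with prescribed convex boundary metrics in quasi-Fuchsian manifolds}, Bull. Soc. Math. France 146 (2018), 309--353.

\bibitem{Tromba} A. J. Tromba, \emph{Teichm\"uller Theory in Riemannian Geometry}, Birkh\"auser, 1992.

\bibitem{Sharp} \emph{Sharp regularity in the degenerate Weyl problem}, preprint, arXiv:2612.34009.

\end{thebibliography}

\end{document}
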